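\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}
\newcommand{\proof}{\noindent{\bf Proof.} }
\newcommand{\qed}{\hfill{\bf Q.E.D.}\medskip}
\newcommand{\ot}{\otimes}
\newcommand{\tC}{\tilde{C}}
\newcommand{\td}{\tilde{d}_A}

\begin{document}

\title{\bf Green's formula, transverse measures, and the cohomology
pairing of a Lie algebroid}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Evens, Lu and Weinstein that a
Lie algebroid $A$ over $P$ acts naturally on
$Q_A=\wedge^{top}A\ot\wedge^{top}T^*P$, and that cohomology with
coefficients in $Q_A$ pairs with cohomology with trivial coefficients.
We take Green's formula as the definition of the differential on
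$Q_A$-valued forms. Once this definition is seen to make sense, the
axioms of a representation, the Stokes formula and the pairing are
formal consequences of the fact that $d_A$ is a derivation of square
zero. The holomorphic case is also treated.
\end{abstract}

\tableofcontents

\section{Introduction}

A {\bf Lie algebroid} over a manifold $P$ consists of a vector bundle
$A$, a Lie bracket on $\Gamma(A)$, and a bracket-preserving bundle map
$\rho:A\to TP$, the anchor, subject to
$[a,fb]=f[a,b]+(\rho(a)f)b$. A {\bf representation} of $A$ on a vector
bundle $E$ is a family of operators $D_a$ on $\Gamma(E)$, with $D_as$
bilinear over $\mathbb{R}$ in $a\in\Gamma(A)$ and $s\in\Gamma(E)$,
such that
\begin{align*}
(1)\quad & D_{fa}s=fD_as,\\
(2)\quad & D_a(fs)=fD_as+(\rho(a)f)s,\\
(3)\quad & D_aD_bs-D_bD_as=D_{[a,b]}s
\end{align*}
for all functions $f$. The two extreme examples are Lie algebras with
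their modules and tangent bundles with their flat connections.

\bigskip
Both examples have a Poincar\'e pairing. Evens, Lu and Weinstein
\cite{elw} found the common generalization. They showed that every $A$
has a canonical representation on the line bundle $Q_A$, whose sections
they interpret as transverse measures, and that integration over $P$
pairs $H^\bullet(A)$ with $H^\bullet(A,Q_A)$. The modular class of $A$
is the characteristic class of this representation.

Their argument has two independent parts. The operators $D_a$ are first
written down in terms of Lie derivatives and the axioms are checked,
axiom (1) holding because two error terms cancel. A Stokes formula is
then obtained by a second computation, in a local trivialization of
$Q_A$ and with the help of the modular cocycle. Huebschmann \cite{hu}
derives the representation, and pairings of this kind, from duality for
left and right modules over Lie--Rinehart algebras. Crainic and Mestre
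\cite{cm} prove a Stokes formula for transverse measures on Lie
groupoids. A further approach, suggested by Kontsevich (see
\cite[Remark 3.8]{elw}) and developed in \cite{gr,br}, regards sections
of $Q_A$ as Berezinian volumes on the supermanifold $A[1]$.

\bigskip
In this paper we reverse the order of \cite{elw}. The anchor gives a
bundle map $\tau$ from $Q_A$-valued $A$-forms of degree
$\mathrm{rank}\,A-1$ to ordinary forms of degree $\dim P-1$, and we
{\em define} an operator $\delta$ on $Q_A$-valued forms by Green's
formula
\[
d_A\xi\wedge c+(-1)^{|\xi|}\,\xi\wedge\delta c=d\,\tau(\xi\wedge c).
\]
One line shows that this is possible. The Stokes formula is then the
case $\xi=1$, the pairing is the integrated form of the definition, and
$\delta$ inherits the Leibniz rule and the identity $\delta^2=0$ from
$d_A$. Thus the two computations of \cite{elw} merge into one. We need
no enveloping algebra, groupoid or Berezinian, and Lie derivatives
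enter only at the end, when we recognize the representation as the one
in \cite{elw}.

The idea of obtaining a differential by transposition is de Rham's
definition of the boundary of a current \cite{dr}. It also underlies
the Lie derivative of Berezinian volumes \cite{km,gr}, and the
resulting integration by parts in \cite[\S3.2]{br} is the closest
precedent we know for our argument. A related principle is the
correspondence between divergence operators and connections on
$\wedge^{top}A$; see \cite{xu,gmm}. Green's formula itself occurs in
\cite[\S5]{elw} and \cite[\S6]{st} as a consequence of the theory. Our
contribution is to use it as the definition.

\section{Forms on a Lie algebroid}
\label{sec_forms}

Let $r\geq1$ be the rank of $A$ and $n$ the dimension of $P$. We write
$\Omega^k$ for the $k$-forms on $P$ and $C^k=\Gamma(\wedge^kA^*)$. The
operator
\begin{align}
(d_A\xi)(a_0,\dots,a_k)={}&\sum_i(-1)^i\rho(a_i)\,
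   \xi(a_0,\dots,\hat a_i,\dots,a_k)\nonumber\\
&+\sum_{i<j}(-1)^{i+j}
   \xi([a_i,a_j],a_0,\dots,\hat a_i,\dots,\hat a_j,\dots,a_k)
\label{eq_dA}
\end{align}
is a graded derivation of $C^\bullet$ with $d_A^2=0$ and
$d_A\rho^*=\rho^*d$ (see \cite{ma}). Its cohomology is $H^\bullet(A)$.
For a vector bundle $E$, the space
$C^\bullet(E)=\Gamma(\wedge^\bullet A^*\ot E)$ is a $C^\bullet$-module
under the wedge product. A representation on $E$ is a map
$D:C^0(E)\to C^1(E)$, and $H^\bullet(A,E)$ is the cohomology of its
extension
\[
\td(\eta\ot s)=d_A\eta\ot s+(-1)^{|\eta|}\eta\wedge Ds .
\]

The next two lemmas are standard (for the first, compare \cite{va}).
We include their proofs.

\begin{lem}
\label{lem_module}
Let $\delta$ be a linear operator of degree $1$ on $C^\bullet(E)$ such
that $\delta^2=0$ and
\begin{equation}
\label{eq_leibniz}
\delta(\eta\wedge c)=d_A\eta\wedge c+(-1)^{|\eta|}\eta\wedge\delta c .
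\end{equation}
Then $D_as=(\delta s)(a)$ is a representation, and $\delta=\td$.
\end{lem}

\proof Axiom (1) is clear. Axiom (2) and $\delta=\td$ are special cases
of (\ref{eq_leibniz}). For $u=\theta\ot s$, and hence for every
$u\in C^1(E)$, formula (\ref{eq_leibniz}) gives
$(\delta u)(a,b)=D_a(u(b))-D_b(u(a))-u([a,b])$. With $u=\delta s$ this
is axiom (3). \qed

For $X=a_1\wedge\dots\wedge a_r$ put
$[a,X]=\sum_j a_1\wedge\dots\wedge[a,a_j]\wedge\dots\wedge a_r$.

\begin{lem}[Cartan's formula]
\label{lem_cartan}
For $\omega\in C^r$,
\[
(d_Ai_a\omega,X)=\rho(a)(\omega,X)-(\omega,[a,X]).
\]
\end{lem}

\proof Expand $0=(d_A\omega)(a,a_1,\dots,a_r)$ by (\ref{eq_dA}). The
terms with $i=0$ add up to the right hand side, and the others to minus
the left hand side. \qed

We also use two facts of linear algebra, valid for any vector bundle
$V$ of rank $m$ and any line bundle $L$. First, the wedge product is
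{\bf perfect}: every $C^\infty(P)$-linear map
$\Gamma(\wedge^jV^*)\to\Gamma(\wedge^mV^*\ot L)$ has the form
$\xi\mapsto\xi\wedge c$ for a unique
$c\in\Gamma(\wedge^{m-j}V^*\ot L)$. Second,
\begin{equation}
\label{eq_top}
\theta\wedge i_v\omega=\theta(v)\,\omega
\qquad(v\in V,\ \theta\in V^*,\ \omega\in\wedge^mV^*).
\end{equation}

\section{The representation on $Q_A$ and the pairing}
\label{sec_main}

Set $Q_A=\wedge^rA\ot\wedge^nT^*P$ and $\tC^k=C^k(Q_A)$. We identify
$\tC^r$ with $\Omega^n$ by $\omega\ot X\ot\mu=(\omega,X)\mu$. For
$\xi\in C^{r-1}$, let $i_\xi X$ be the section of $A$ with
$(\theta,i_\xi X)=(\xi\wedge\theta,X)$ for all $\theta\in C^1$. The
following statement combines Theorems 3.5, 5.2 and 5.1 of \cite{elw}.

\begin{thm}[Evens--Lu--Weinstein]
\label{thm_main}
\mbox{}
\begin{enumerate}
\item[(a)] There is a representation of $A$ on $Q_A$ given by
\[
D_a(X\ot\mu)=[a,X]\ot\mu+X\ot L_{\rho(a)}\mu .
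\]
\item[(b)] For $\xi\in C^{r-1}$,
\[
\td(\xi\ot X\ot\mu)=(-1)^{r-1}\,d\big(i_{\rho(i_\xi X)}\mu\big).
\]
\item[(c)] Let $P$ be oriented. If $\xi\in C^{k-1}$ and
$c\in\tC^{r-k}$, and one of them has compact support, then
\[
\int_Pd_A\xi\wedge c+(-1)^{|\xi|}\int_P\xi\wedge\td c=0 .
\]
Hence $\int_P\xi\wedge c$ induces a pairing of $H^k(A)$ with
$H^{r-k}(A,Q_A)$, where either factor is taken with compact supports
if $P$ is not compact.
\end{enumerate}
The same statements hold, with no orientation, when $\wedge^nT^*P$ is
replaced by the density bundle.
\end{thm}

\proof By perfectness there is a unique $C^\infty(P)$-linear map
$\tau:\tC^{r-1}\to\Omega^{n-1}$ with
\begin{equation}
\label{eq_tau}
\alpha\wedge\tau(u)=\rho^*\alpha\wedge u\qquad(\alpha\in\Omega^1).
\end{equation}
Wedging with $\alpha$ and using (\ref{eq_top}), we read off
\begin{equation}
\label{eq_tau2}
\tau(\xi\ot X\ot\mu)=(-1)^{r-1}i_{\rho(i_\xi X)}\mu,\qquad
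\tau(i_a\omega\wedge s)=i_{\rho(a)}(\omega\wedge s)
\end{equation}
for $\omega\in C^r$ and $s\in\Gamma(Q_A)$.

\medskip\noindent
{\em Step 1: the definition.} Fix $c\in\tC^k$ with $k<r$. The $n$-form
$d\tau(\xi\wedge c)-d_A\xi\wedge c$ is $C^\infty(P)$-linear in
$\xi\in C^{r-k-1}$. Indeed, replacing $\xi$ by $f\xi$ produces the
extra term
\[
df\wedge\tau(\xi\wedge c)-d_Af\wedge\xi\wedge c,
\]
which is zero by (\ref{eq_tau}). By perfectness there is a unique
$\delta c\in\tC^{k+1}$ such that
\begin{equation}
\label{eq_green}
\boxed{\;d_A\xi\wedge c+(-1)^{|\xi|}\,\xi\wedge\delta c
=d\,\tau(\xi\wedge c)\;}
\end{equation}
for all $\xi\in C^{r-k-1}$. On $\tC^r$ we put $\delta=0$.

\medskip\noindent
{\em Step 2: the Leibniz rule.} Write (\ref{eq_green}) for the pair
$(\xi,\,\eta\wedge c)$ and for the pair $(\xi\wedge\eta,\,c)$. The
right hand sides coincide. Since $d_A$ is a derivation, equating the
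left hand sides gives
\[
\xi\wedge\delta(\eta\wedge c)
=\xi\wedge\big(d_A\eta\wedge c+(-1)^{|\eta|}\eta\wedge\delta c\big).
\]
As $\xi$ is arbitrary, (\ref{eq_leibniz}) holds. (It is trivial when
$|\eta|+|c|\geq r$.)

\medskip\noindent
{\em Step 3: the square.} Let $|\xi|+|c|=r-2$, with $\xi$ compactly
supported in an oriented chart. Exact forms with compact support have
integral zero, so two applications of (\ref{eq_green}) give
\[
\int\xi\wedge\delta^2c=\pm\int d_A\xi\wedge\delta c
=\pm\int d_A^2\xi\wedge c=0 .
\]
As $\xi$ is arbitrary, $\delta^2=0$.

By Lemma \ref{lem_module}, $\delta$ is the differential $\td$ of a
representation $D$ on $Q_A$. Now (b) is (\ref{eq_green}) with $\xi=1$,
in view of (\ref{eq_tau2}), and (c) is the integral of
(\ref{eq_green}) over $P$.

\medskip\noindent
{\em Step 4: the formula for $D$.} In (\ref{eq_green}) take
$c=s=X\ot\mu$ and $\xi=i_a\omega$ with $\omega\in C^r$. By
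(\ref{eq_top}), $(-1)^{r-1}i_a\omega\wedge\delta s=\omega\wedge D_as$.
Therefore, by (\ref{eq_tau2}) and Lemma \ref{lem_cartan},
\[
\omega\wedge D_as
=L_{\rho(a)}\big((\omega,X)\mu\big)-(d_Ai_a\omega,X)\mu
=(\omega,[a,X])\mu+(\omega,X)L_{\rho(a)}\mu .
\]
This is (a).

For densities, let $\mu$ and the values of $\tau$ be forms twisted by
the orientation bundle. The proof is unchanged. \qed

\begin{rem}
{\em The proof also shows that the representation is forced. If $D'$
satisfies axioms (1) and (2) and its extension to $\tC^\bullet$
satisfies (b), then that extension satisfies (\ref{eq_green}) by the
Leibniz rule. Hence $D'=D$.}
\end{rem}

\begin{exam}
{\em For a Lie algebra we have $\tau=0$, and (\ref{eq_green}) says that
$\delta$ is, up to sign, the transpose of the Chevalley--Eilenberg
differential. For $A=TP$ we have $\tC^\bullet=\Omega^\bullet$ and
$\tau=\mathrm{id}$. Then (\ref{eq_green}) is the product rule for $d$,
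so $\delta=d$.}
\end{exam}

\begin{rem}
{\em The modular class of \cite{elw} is recovered as follows. For a
nowhere vanishing local section $s$ of $Q_A$, write
$\delta s=\theta_s\ot s$. Then $\delta^2s=0$ reads $d_A\theta_s=0$, and
(\ref{eq_leibniz}) gives $\theta_{fs}=\theta_s+d_A\log|f|$. The unit
sections for a fibre metric on $Q_A$ are locally unique up to sign, so
they define a global cocycle. Its class in $H^1(A)$ does not depend on
the metric, and is the {\bf modular class} of $A$.}
\end{rem}

\section{The holomorphic case}
\label{sec_holom}

In \cite[\S6]{elw} the representation on $Q_A$ is also used for
holomorphic Lie algebroids over complex manifolds. If $C^\bullet$,
$\tC^\bullet$ and $\Omega^\bullet$ are read as sheaves of holomorphic
sections, then Section \ref{sec_forms} and Steps 1, 2 and 4 apply as
they stand. Only Step 3, which uses compact supports, needs a
substitute. The one we give is valid in both settings, and it extends
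the Stokes formula to all degrees.

Define $\tau:\tC^{r-k}\to\Omega^{n-k}$ for every $k$ by requiring
(\ref{eq_tau}) for all $\alpha\in\Omega^k$, with $\tau=0$ if $k>n$. In
top degree $\tau$ is the identity.

\begin{prop}
\label{prop_chain}
The operator $\delta$ defined by {\em (\ref{eq_green})} satisfies
$\tau\delta=d\tau$.
\end{prop}

\proof Let $c\in\tC^{r-k}$ with $k\geq1$, and let
$\beta\in\Omega^{k-1}$. Wedging with a $1$-form shows that
$\tau(\rho^*\beta\wedge c)=\beta\wedge\tau(c)$. So (\ref{eq_green})
with $\xi=\rho^*\beta$ becomes
\[
d\beta\wedge\tau(c)+(-1)^{k-1}\beta\wedge\tau(\delta c)
=d\big(\beta\wedge\tau(c)\big).
\]
Thus $\beta\wedge\tau(\delta c)=\beta\wedge d\tau(c)$ for all $\beta$.
\qed

\begin{cor}
Parts (a) and (b) of Theorem \ref{thm_main} hold for holomorphic Lie
algebroids.
\end{cor}

\proof It remains to show that $\delta^2=0$. For $|\xi|+|c|=r-2$,
formula (\ref{eq_leibniz}) and Proposition \ref{prop_chain} give
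\[
\xi\wedge\delta^2c=\delta^2(\xi\wedge c)=\tau\delta^2(\xi\wedge c)
=d^2\tau(\xi\wedge c)=0 ,
\]
and $\xi$ is arbitrary. \qed

\begin{rem}
{\em In the smooth case, Proposition \ref{prop_chain} yields maps
$H^j(A,Q_A)\to H^{j+n-r}_{dR}(P)$. For a foliation with an invariant
transverse volume form $s$, the closed form $\tau(s)$ represents, up to
sign, the current of Ruelle and Sullivan \cite{rs}.}
\end{rem}

\end{document}
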